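\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage{enumitem,tikz}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\eqdef{\coloneqq}
\newcommand\set[1]{\{#1\}}
\newcommand\cl[1]{\mathrm{cl}\{#1\}}
\newcommand\cp[1]{\mathbin{\#_{#1}}}
\newcommand\Mol[1]{\mathit{Mol}/#1}
\newcommand\flow[1]{\mathscr{F}_{#1}}
\newcommand\F{\mathsf{F}}
\newcommand\sus{\mathsf{S}}
\newcommand\PSPACE{\ensuremath{\mathsf{PSPACE}}}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\red}{red}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheoremstyle{numbered}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{.5em}
  {\thmnumber{#2}\thmnote{\normalfont\ \ (#3).}}
\theoremstyle{numbered}
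\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\newtheorem{exm}[thm]{Example}
\setlist{itemsep=0pt,topsep=1ex}

\title{Pasting is not finitely axiomatisable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
From dimension 4 onwards, a pasting diagram that is not acyclic can have more than one composite in a strict $\omega$-category.
We prove that finitely many additional equations cannot restore uniqueness, which answers a question of Hadzihasanovic.
For all $n \geq 4$ and $m \geq 2$, there is an equation between two pastings of $m$ cells of dimension $n$ that does not follow from all the sound equations in fewer $n$-dimensional variables.
In particular, stricter $n$-categories are not finitely axiomatisable in first-order logic when $n \geq 4$.
The proof rests on a construction of 4-dimensional molecules with prescribed sets of composites.
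Finally, we show that it is \PSPACE-complete to decide whether two composites of one molecule are equal, and that the word problem for free strict $n$-categories is \PSPACE-complete for every $n \geq 3$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A pasting theorem says that all the ways of composing a diagram in a higher category give the same result.
The classical theorems of this kind \cite{Joh89, Pow91, Str91, Ste93} assume that the shape of the diagram is acyclic in some sense; Forest \cite{For22} compares and corrects their hypotheses.

Hadzihasanovic's \emph{molecules} \cite{Had24} are shapes of pasting diagrams defined with no such assumption.
Hadzihasanovic and Kessler \cite{HK24} proved that a molecule has a unique composite as soon as it is \emph{frame-acyclic}, a weak condition which always holds in dimension at most 3.
Building on work of Campion \cite{Cam23}, Chanavat has extended this theorem to $(\infty, n)$-categories \cite{Cha26}.
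Some hypothesis is needed, because there is a molecule with two 4-dimensional cells which can be composed in either order, while the axioms of strict $\omega$-categories do not identify the two results; see \cite[Example 126]{HK23} and \cite[Example 8.2.20]{Had24}.

One can respond by keeping all the diagrams and adding the missing equations.
This leads to the \emph{stricter} $\omega$-categories of \cite{CH24, Cha25}, in which every molecule has a unique composite by definition.
That definition has one axiom for each molecule, and it is natural to hope that a few higher exchange laws imply all the others, just as associativity and interchange do in low dimensions.
Whether the equations satisfied by pasting have a finitary axiomatisation is posed as an open question in \cite[Comment 8.2.21]{Had24}.

One can also keep the strict axioms, and ask for a way to tell which composites they identify.
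This is a case of the word problem for free strict $n$-categories, that is, for polygraphs.
Makkai proved that this problem is decidable \cite{Mak05}, see also \cite[Appendix D.3]{ABG23}, and Delpeuch and Vicary solved it in polynomial time in dimension 2 \cite{DV22}.
In higher dimensions, the only lower bound that we know of is Carstensen's $\mathsf{NP}$-hardness theorem for the equivalence of firing sequences in Petri nets \cite{Car91}, which can be read as a statement about 3-dimensional polygraphs.

In this article we settle both questions.
\begin{enumerate}
\item \emph{There is no finite axiomatisation.}
For all $n \geq 4$ and $m \geq 2$, there is a strict $n$-category in which some molecule with $m$ cells of dimension $n$ has two different composites, although it satisfies every sound equation with fewer than $m$ variables of dimension $n$, and every sound equation of any other dimension (Theorem \ref{thm:independence}).
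Thus each dimension from 4 onwards requires infinitely many equations, and stricter $n$-categories are finitely axiomatisable in first-order logic exactly when $n \leq 3$ (Corollary \ref{cor:first_order}).
\item \emph{Equality of composites is \PSPACE-complete.}
This holds for two composites of one 4-dimensional molecule (Theorem \ref{thm:pspace_molecules}).
For general polygraphs the threshold is one dimension lower: the word problem is \PSPACE-complete in each dimension $n \geq 3$, and already for one fixed finite polygraph (Theorem \ref{thm:pspace_polygraphs}).
\end{enumerate}

The results on molecules come from a single construction.
We lay a number of ribbons on a planar grid, passing over and under each other, and cut each ribbon into flat plates.
The plates are 3-dimensional cells, stacked in the manner of Viennot's heaps of pieces \cite{Vie86}.
To each ribbon corresponds a 4-dimensional cell, which replaces one way of cutting it with another.
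This cell can be applied only when the whole ribbon can be laid flat without creating a cyclic overlap, and that depends on how the other ribbons are cut at the time.
We prove that the composites of the resulting molecule are the homotopy classes of directed paths in a subcomplex of a cube (Theorem \ref{thm:realisation}), and that the edges of this subcomplex can be prescribed at will (Theorem \ref{thm:any_graph}).

The basic mechanism, that two disjoint rewrites may be possible separately but not simultaneously, is the one at work in the example cited above.
It also appears in Forest's 3-dimensional counterexample \cite{For22} and in convex rewriting of string diagrams \cite{BGK22}.
Directed paths in cubical complexes are a standard model of concurrency \cite{FGH16}, where Ziemia\'nski has proved a universality theorem of a similar flavour \cite{Zie16}.

\subsection*{Structure of the article}

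Section \ref{sec:terms} recalls molecules and defines their composites.
In Section \ref{sec:runs} we attach a cubical complex to each way of composing a molecule, and constrain it by means of flow graphs.
Section \ref{sec:weaves} constructs the molecule of a weave of ribbons and computes its composites, and Section \ref{sec:prescribing} produces weaves with prescribed behaviour.
We prove the results on axiomatisation in Section \ref{sec:laws} and those on complexity in Section \ref{sec:word}.

\section{Molecules, terms, and composites} \label{sec:terms}

We follow the notation of \cite{HK24}, and recall only what we use.
A strict $\omega$-category is a single set of cells with boundary operators $\partial_k^-, \partial_k^+$ and compositions $u \cp{k} v$, defined when $\partial_k^+ u = \partial_k^- v$.
A cell is identified with its units.
The letter $\alpha$ ranges over $\set{-, +}$.

\begin{dfn}[Molecules]
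An \emph{oriented graded poset} is a graded poset in which the faces of each element $x$ are partitioned into input faces $\Delta^- x$ and output faces $\Delta^+ x$.
Let $U$ be a closed, that is, downward closed subset, and let $U_k$ be its set of $k$-dimensional elements.
Then $\Delta_k^\alpha U$ consists of the elements of $U_k$ that lie in $\Delta^{-\alpha} y$ for no $y \in U$, and $\partial_k^\alpha U$ is the closure of $\Delta_k^\alpha U$ and of the maximal elements of dimension $< k$.
We apply these operators to an element $x$ through its closure $\cl{x}$, and we write $\partial_k U \eqdef \partial_k^- U \cup \partial_k^+ U$.

\emph{Molecules} are generated from the point by two operations.
The pasting $U \cp{k} V$ glues $U$ and $V$ along an isomorphism $\partial_k^+ U \cong \partial_k^- V$.
The rewrite $U \Rightarrow V$ glues two round molecules of equal dimension along their input and output boundaries, and adds a greatest element with input boundary $U$ and output boundary $V$.
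Here $U$ is \emph{round} if $\partial_k^- U \cap \partial_k^+ U = \partial_{k-1} U$ for all $k < \dim U$.
A \emph{submolecule} is a factor in an iterated pasting, an \emph{atom} is a molecule with a greatest element, and a \emph{regular directed complex} is an oriented graded poset in which every $\cl{x}$ is an atom.
\end{dfn}

\begin{dfn}[Flow graph]
The graph $\flow{k} P$ has as vertices the elements of $P$ of dimension $> k$, with an edge from $x$ to $y$ whenever $\Delta_k^+ x \cap \Delta_k^- y \neq \varnothing$.
\end{dfn}

The following facts are in \cite[Sections 1, 2, 3, and 6]{HK24}, respectively.

\begin{prop} \label{prop:recalled}
Let $P$ be a regular directed complex.
\begin{enumerate}
\item Morphisms from molecules to $P$, up to isomorphism, form a strict $\omega$-category $\Mol{P}$ under pasting.
It is generated under composition by the inclusions $\cl{x} \hookrightarrow P$.
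Every molecule is a regular directed complex.
\item If $V$ is a molecule of dimension $d > 0$, then $V$ is a $\cp{d-1}$-pasting of molecules with one $d$-dimensional element each, and $\flow{d-1} V$ is acyclic.
\item If $\dim P \leq 3$, then $\Mol{P}$ is a polygraph with one generator for each element of $P$.
\item The suspension $\sus$ preserves molecules and takes $V \cp{k} W$ to $\sus V \cp{k+1} \sus W$.
The map $x \mapsto \sus x$ is an isomorphism from $\flow{k} P$ to $\flow{k+1} \sus P$.
\end{enumerate}
\end{prop}

\begin{dfn}[Cellular extension]
Let $n \geq 1$.
A \emph{cellular extension} of a strict $(n-1)$-category $Y$ is a strict $n$-category $X$ obtained by freely adjoining a set $\mathscr{S}$ of $n$-cells with prescribed boundaries in $Y$.
The $(n-1)$-skeleton of $X$ is $Y$.
A strict functor out of $X$ amounts to a strict functor out of $Y$ together with an image, having the correct $(n-1)$-boundaries, for each element of $\mathscr{S}$.
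A \emph{polygraph} is a strict $\omega$-category in which each skeleton is a cellular extension of the previous one.
\end{dfn}

\begin{dfn}[Terms and moves]
Let $X$, $Y$, $\mathscr{S}$ be as above, and fix a set $\mathscr{G}$ that generates $Y$ under composition.
A \emph{term} is an expression built from \emph{leaves} in $\mathscr{G} \cup \mathscr{S}$ with the operations $\cp{k}$, $k < n$, all of whose compositions are defined in $X$.
Every term has a \emph{value} in $X$, and every cell is the value of a term.
The dimension of a term is that of its value.
Two terms differ by a \emph{move} if one results from the other by one of the following replacements of a subterm.
\begin{enumerate}
\item (\emph{Associativity}). Replace $(T_1 \cp{k} T_2) \cp{k} T_3$ with $T_1 \cp{k} (T_2 \cp{k} T_3)$.
\item (\emph{Unitality}). If $\dim T_2 \leq k$, replace $T_1 \cp{k} T_2$ or $T_2 \cp{k} T_1$ with $T_1$.
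\item (\emph{Interchange}). If $k < j$, replace $(T_1 \cp{j} T_2) \cp{k} (T_3 \cp{j} T_4)$ with $(T_1 \cp{k} T_3) \cp{j} (T_2 \cp{k} T_4)$.
\end{enumerate}
\end{dfn}

The next lemma is a form of the usual syntactic description of cellular extensions \cite{Mak05}.

\begin{lem} \label{lem:moves}
Two terms have the same value if and only if they are connected by a sequence of moves.
\end{lem}
\begin{proof}
Moves preserve values.
Let $X'$ be the set of terms modulo moves.
Two terms $T, T'$ with the same value in $Y$ are connected through $T \cp{n-1} T'$, so the classes of dimension $< n$ are in bijection with $Y$.
For $k < n$, use this bijection to define the $k$-boundaries of a class as those of its value, and compose classes formally.
The moves make $X'$ a strict $n$-category containing $Y$.
The universal property gives a strict functor $X \to X'$ which sends each leaf to its class, hence the value of each term to its class.
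\end{proof}

\begin{dfn}[Composites of a molecule]
For a regular directed complex $P$, let $\F_n P$ be the cellular extension of the $(n-1)$-skeleton of $\Mol{P}$ by the set $P_n$, with the boundaries that these elements have in $P$.
There is a canonical strict functor
\[ q\colon \F_n P \to \Mol{P}, \]
which is the identity on $(n-1)$-skeleta.
We take the elements of $P$ of dimension $\leq n$ as the leaves of terms.
An expression is then defined in $\F_n P$ exactly when it is defined in $\Mol{P}$.

If $U$ is a molecule of dimension $n \geq 1$, we write $\F U \eqdef \F_n U$.
A \emph{composite} of $U$ is a cell of $\F U$ that $q$ sends to the identity of $U$, and a \emph{decomposition} of $U$ is a term whose value is a composite.
The subterms of a decomposition determine submolecules of $U$, and each element of $U_n$ occurs in it exactly once.
\end{dfn}

\begin{rmk} \label{rmk:low_dimension}
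By Proposition \ref{prop:recalled}, a molecule of dimension $\leq 3$ has one composite, and if $\dim U = 4$, then $\F U$ is a finite polygraph.
In the latter case, a strict functor $\F U \to X$ is a labelling of the elements of $U$ by cells of $X$ with matching boundaries.
So two decompositions have the same value exactly when they agree for every such labelling in every strict $\omega$-category.
\end{rmk}

\section{States, runs, and flow graphs} \label{sec:runs}

A term tells us in which orders its top-dimensional cells may be applied, and which of them may be applied together.
We record this information as a subcomplex of a cube.

\begin{dfn}[States and runs]
A \emph{state} on a finite set $I$ is an element $t$ of $\set{-, *, +}^I$.
We say that $i$ is \emph{active} in $t$ if $t_i = *$, and that $t$ is a \emph{$d$-state} if it has $d$ active elements.
The \emph{faces} of $t$ are obtained by replacing some occurrences of $*$ with signs.

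Let $Q$ be a set of states.
A \emph{run} in $Q$ is an enumeration $i_1 \ldots i_m$ of $I$ such that $Q$ contains each of its \emph{steps}; the $l$-th step is the state with $+$ at $i_1, \ldots, i_{l-1}$, with $*$ at $i_l$, and with $-$ elsewhere.
\emph{Homotopy} is the equivalence relation on runs generated by transposing $i_l$ and $i_{l+1}$ whenever $Q$ contains the 2-state with $+$ at $i_1, \ldots, i_{l-1}$, with $*$ at $i_l, i_{l+1}$, and with $-$ elsewhere.
\end{dfn}

\begin{dfn}[States of a term]
Let $T$ be a term in a cellular extension by $n$-cells.
Let $I(T)$ be the set of occurrences of $n$-dimensional leaves in $T$, and let the \emph{word} $w(T)$ list them from left to right.
We define a set $Q(T)$ of states on $I(T)$.
If $T$ is a leaf, it contains all states.
Otherwise,
\[
Q(T \cp{k} T') \eqdef
\begin{cases}
Q(T) \times Q(T') & \text{if $k < n - 1$,} \\
(Q(T) \times \set{-}) \cup (\set{+} \times Q(T')) & \text{if $k = n-1$,}
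\end{cases}
\]
where $-$ and $+$ denote constant states.
By induction, $Q(T)$ is closed under faces and contains both of these constant states.
\end{dfn}

\begin{lem} \label{lem:runs_of_terms}
The word $w(T)$ is a run in $Q(T)$, and all runs in $Q(T)$ are homotopic.
If $T$ and $T'$ differ by a move, then $w(T)$ and $w(T')$ are homotopic runs in one of $Q(T)$, $Q(T')$.
\end{lem}
\begin{proof}
We prove the first statement by induction.
The runs in $Q(T \cp{n-1} T')$ are the concatenations of a run in $Q(T)$ with a run in $Q(T')$.
For $k < n-1$, the runs in $Q(T \cp{k} T')$ are the shuffles of two such runs, and each shuffle is homotopic to the concatenation.

A move identifies $I(T)$ with $I(T')$, since a term of dimension $< n$ has no $n$-dimensional leaves.
It leaves the set of states unchanged, except for interchange with $j = n-1$, where the states of the second term are among those of the first.
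Both words are then runs in the larger set, and the first statement applies.
\end{proof}

\begin{dfn}[Cells present in a state]
Let $U$ be an $n$-dimensional molecule, $V$ a submolecule, and $t$ a state on $V_n$.
We let $E_V(t)$ consist of the active elements of $V_n$, the elements of $\Delta^\alpha x$ for each $x$ with $t_x = \alpha$, and the maximal $(n-1)$-dimensional elements of $V$.
\end{dfn}

\begin{lem} \label{lem:flow}
Let $U$ be a molecule of dimension $n \geq 2$ in which each $(n-1)$-dimensional element is a face of at most one element.
If $T$ is a decomposition of $U$ and $t \in Q(T)$, then the subgraph of $\flow{n-2} U$ induced on $E_U(t)$ is acyclic.
\end{lem}
\begin{proof}
We prove the statement for every subterm and its submolecule $V$, by induction.
For a leaf $x$, the set $E_V(t)$ is empty, or a single vertex without a loop, or $\Delta^\alpha x$.
In the last case we apply Proposition \ref{prop:recalled} to $\partial_{n-1}^\alpha x$.

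Let $V = V' \cp{k} V''$ and $t = (t', t'')$, and suppose first that $k \leq n-2$.
Then $E_V(t)$ is the disjoint union of $E_{V'}(t')$ and $E_{V''}(t'')$, so it is enough to exclude an edge from $y'' \in V''$ to $y' \in V'$.
Such an edge gives an element $z$ of $\Delta_{n-2}^+ y'' \cap \Delta_{n-2}^- y'$, which lies in $V' \cap V'' = \partial_k^+ V'$.
It follows that $k = n-2$ and that $z$ is an input face of no element of $V'$.
But $z$ is a face of some element of $\cl{y'}$, and an output face of none, a contradiction.

Now suppose that $k = n-1$, and by symmetry that $t' $ is a state of the first factor and $t''$ is constantly $-$.
We claim that the maximal $(n-1)$-dimensional elements of $V'$ are those of $V$ together with the input faces of the elements of $V''_n$.
Indeed, such an element of $V'$ lies in $\Delta_{n-1}^+ V' = \Delta_{n-1}^- V''$, so it is maximal in $V$ or an input face in $V''$.
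Conversely, a maximal $(n-1)$-dimensional element of $V$ that lies in $V''$ belongs to $\Delta_{n-1}^- V'' \subseteq V'$.
An input face of $x \in V''_n$ is a face of no other element, so it too belongs to $\Delta_{n-1}^- V''$, and it is maximal in $V'$.
This proves the claim, and therefore $E_V(t) = E_{V'}(t')$.
\end{proof}

\section{Weaves and their molecules} \label{sec:weaves}

In this section we construct molecules for which the obstruction of Lemma \ref{lem:flow} is the only one.
They are built over a square grid, drawn diagonally.

\begin{dfn}[Grid]
A \emph{grid} $B$ is a 2-dimensional regular directed complex of the following form, for some $N$.
Its \emph{vertices} are the points $(\tau, h) \in \mathbb{Z}^2$ with $\tau + h$ odd and $|\tau| + |h| \leq 2N+1$.
Its \emph{edges} go from a vertex $(\tau, h)$ to a vertex $(\tau + 1, h \pm 1)$.
Its \emph{squares} are the faces of this plane graph, each with its two lower edges as input faces and its two upper edges as output faces.
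We name a square by its centre $(\tau, h)$, where $\tau + h$ is even.

If $\gamma, \gamma'$ are directed paths with the same endpoints and $\gamma$ is nowhere above $\gamma'$, the \emph{region} $[\gamma, \gamma']$ consists of the two paths and everything between them.
Adding one square at a time shows that it is a molecule with 1-boundaries $\gamma$ and $\gamma'$, and that
\[
[\gamma, \gamma'] \cp{1} [\gamma', \gamma''] = [\gamma, \gamma''], \qquad
[\gamma, \gamma'] \cp{0} [\delta, \delta'] = [\gamma\delta, \gamma'\delta'].
\]
The grid is a region, and by these equations so is each of its submolecules.
\end{dfn}

\begin{dfn}[Ribbon]
A \emph{ribbon} $D$ is the closure of a sequence of at least two squares $(\tau, h(\tau))$, where $\tau$ ranges over an interval of integers and $h(\tau+1) = h(\tau) \pm 1$.
Its \emph{rungs} are the edges shared by two of its squares, which are necessarily consecutive.
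We write $\rg(D)$ for the set of rungs.
A ribbon is a region between two paths that meet only at their endpoints, so it is round.
Its interior consists of its squares and its rungs.
\end{dfn}

\begin{lem} \label{lem:separation}
If two ribbons have no common square, then there are regions with $B = W \cp{1} W'$ such that one ribbon lies in $W$ and the other in $W'$.
\end{lem}
\begin{proof}
Order the squares by $(\tau, h) \preceq (\tau', h')$ if $h' - h \geq |\tau' - \tau|$.
A lower set for this order is the set of squares below a directed path across $B$.
So it suffices to show that, for one of the two ribbons, the lower set generated by its squares misses the other.
If not, there are squares $s, z$ in the first ribbon and $s', z'$ in the second with $s \preceq s'$ and $z' \preceq z$.

Such an inequality persists when we move one of the two squares by one step along its ribbon, towards the first coordinate of the other.
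If the ribbons have disjoint ranges of first coordinates, both pairs can be moved to the pair of end squares that face each other, which must then be equal.
Otherwise, each pair can be moved to a common first coordinate.
The difference of heights is then non-negative at one coordinate and non-positive at another.
It is even and changes by at most 2 at each step, so it vanishes somewhere.
In both cases the ribbons share a square.
\end{proof}

\begin{dfn}[Weave]
A \emph{weave} on a finite non-empty set $I$ of \emph{strands} consists of the following data.
\begin{enumerate}
\item Ribbons $(D_i)_{i \in I}$ in a grid $B$, no two of which have a common rung, and whose first and last squares are \emph{private}, that is, lie in no other ribbon.
A square then lies in at most two ribbons, and it is called a \emph{contact} if it lies in two.
\item At each contact, a choice of which strand passes \emph{under} the other.
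This choice is unrelated to positions in the grid.
\item For each $i$, disjoint sets $C_i^-, C_i^+ \subseteq \rg(D_i)$ of \emph{cuts}.
We require that the two squares next to a cut are private and are not end squares of $D_i$, and that no square is next to two elements of $C_i^- \cup C_i^+$.
\end{enumerate}
The cuts in $C_i^\alpha$ divide $D_i$ into ribbons, the \emph{plates} of $(i, \alpha)$.
The two squares next to such a cut form another ribbon, a \emph{clip} of $(i, \alpha)$.
Plates and clips are called \emph{pieces}, and we regard pieces of different pairs $(i, \alpha)$ as different.
Each rung of $D_i$ is a rung of exactly one piece of $(i, \alpha)$.
\end{dfn}

\begin{dfn}[Admissible state]
We let $D_i$ itself be the only plate of $(i, *)$.
For a state $t$ on $I$, let $G(t)$ be the directed graph whose vertices are the plates of the pairs $(i, t_i)$, with one edge for each contact.
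This edge joins the two plates containing the contact, and starts at the one that passes under.
We say that $t$ is \emph{admissible} if $G(t)$ is acyclic.
\emph{Admissible runs} and their homotopies are those in the set of admissible states.
\end{dfn}

\begin{exm} \label{exm:two_strands}
The following two ribbons, one grey and one white, have two contacts, drawn darker.
\[
\begin{tikzpicture}[scale=0.4]
\foreach \x/\y in {0/0,1/1,3/1,4/0,5/1,6/0,7/1,8/0,9/1,11/1,12/0}
  \draw[fill=black!15] (\x-1,\y)--(\x,\y+1)--(\x+1,\y)--(\x,\y-1)--cycle;
\foreach \x/\y in {0/4,1/3,3/3,4/4,5/5,6/4,7/5,8/4,9/3,11/3,12/4}
  \draw (\x-1,\y)--(\x,\y+1)--(\x+1,\y)--(\x,\y-1)--cycle;
\foreach \x in {2,10}
  \draw[fill=black!55] (\x-1,2)--(\x,3)--(\x+1,2)--(\x,1)--cycle;
\end{tikzpicture}
\]
Let the grey strand pass under at the left contact and the white strand at the right one.
For each sign, cut each ribbon once between the contacts.
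Then $G(*, *)$ is a cycle and all other states are admissible, so there are two admissible runs and they are not homotopic.
\end{exm}

Fix a weave for the rest of the section.
Each piece will be a 3-dimensional cell that replaces its rungs with new copies.

\begin{dfn}[Complex of a weave]
Let $\widetilde{B}$ be the following complex.
It has the vertices of $B$, and for each edge $e$ of $B$ it has $e$ and a parallel \emph{raised} copy $\hat{e}$.
For each square $s$ and each set $J$ of edges of $s$, it has a copy $(s, J)$ of $s$ in which $\hat{e}$ replaces $e$ for all $e \in J$.
Raising the edges in an arbitrary set $J$ defines an inclusion of $B$ into $\widetilde{B}$, and we write $W^J$ for the image of a region $W$.

Let $J_i$ be the set of those rungs of other strands $j$ that are edges of a contact at which $j$ passes under $i$.
Each of them is an edge of exactly one square of $D_i$.
A \emph{block} $p$ is either a piece or a new symbol $x_i$ with $i \in I$.
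It has an underlying ribbon $D_p$, which is $D_i$ for $x_i$, and we write $\rg(p) \eqdef \rg(D_p)$.
We also set
\[
J_p \eqdef
\begin{cases}
J_i & \text{if $p$ is $x_i$ or a plate of $(i, \alpha)$,} \\
\rg(D_i) \setminus \rg(p) & \text{if $p$ is a clip of $(i, \alpha)$.}
\end{cases}
\]
Adjoin each piece $p$ to $\widetilde{B}$ as a 3-dimensional element, whose input and output faces are the squares of
\[ D_p^- \eqdef D_p^{J_p} \qquad \text{and} \qquad D_p^+ \eqdef D_p^{J_p \cup \rg(p)}, \]
respectively.
Then adjoin each $x_i$ as a 4-dimensional element, with $\Delta^\alpha x_i$ the set of pieces of $(i, \alpha)$.
The \emph{complex of the weave} is the closed subset
\[ U \eqdef B^\varnothing \cup \bigcup_{i \in I} \cl{x_i}. \]
\end{dfn}

\begin{dfn}[Stack]
Let $W$ be a region and $J$ a set of edges.
Let $p_1, \ldots, p_r$ be blocks whose ribbons lie in $W$, and put $J(l) \eqdef J \cup \rg(p_1) \cup \ldots \cup \rg(p_l)$.
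The sequence is a \emph{stack on $W^J$} if, for each $l$, the sets $J(l-1)$ and $J_{p_l}$ contain the same edges of $D_{p_l}$.
In particular, $J(l-1)$ is disjoint from $\rg(p_l)$.
\end{dfn}

\begin{dfn}[Whiskering]
Suppose that the single block $p$ is a stack on $W^J$, and write $W = [\gamma, \gamma']$ and $D_p = [\delta, \delta']$.
Choose paths $\lambda, \rho$ in $W$ such that $\lambda\delta\rho$ has the same endpoints as $\gamma$.
The expression
\begin{equation} \label{eq:whiskering}
[\gamma, \lambda\delta\rho]^J \cp{1} (\lambda^J \cp{0} p \cp{0} \rho^J) \cp{1} [\lambda\delta'\rho, \gamma']^J
\end{equation}
is a \emph{whiskering} of $p$ in $W^J$.
\end{dfn}

\begin{lem} \label{lem:stacks}
The following hold.
\begin{enumerate}
\item For each block $p$, the set $\cl{p}$ is an atom with $\partial_2^\alpha p = D_p^\alpha$.
In particular, $U$ is a regular directed complex.
\item If $p_1, \ldots, p_r$ is a stack on $W^J$, then $W^J \cup \cl{p_1, \ldots, p_r}$ is a molecule with 2-boundaries $W^J$ and $W^{J(r)}$.
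It is the $\cp{2}$-pasting, in order, of any whiskerings of the $p_l$ in $W^{J(l-1)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Together with the first statement we prove the following property.
\begin{itemize}
\item[$(\dagger)$] Every raised edge of $\cl{p}$ lies in $D_p^+$, and every element of $\cl{p} \setminus D_p^-$ has a raised rung of $p$ in its closure.
\end{itemize}
Each square of a ribbon has a rung, and no rung is on the boundary.
So $D_p^-$ and $D_p^+$ are round molecules that meet exactly in their common boundary.
If $p$ is a piece, then $\cl{p}$ is the atom $D_p^- \Rightarrow D_p^+$, and $(\dagger)$ holds.

Next, we prove the second statement for blocks that satisfy the first statement and $(\dagger)$, by induction on $r$.
Let $V \eqdef W^J \cup \cl{p_1, \ldots, p_{r-1}}$, so that $\partial_2^+ V = W^{J(r-1)}$ contains $D_{p_r}^-$.
Only edges in $J(r-1)$ occur raised in $V$, so $(\dagger)$ gives $V \cap \cl{p_r} = D_{p_r}^-$.
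Hence $L \eqdef W^{J(r-1)} \cup \cl{p_r}$ is the pasting \eqref{eq:whiskering}, and it meets $V$ exactly in $\partial_2^- L = W^{J(r-1)}$.
No rung of $p_r$ is an edge of the other factors of \eqref{eq:whiskering}, so $\partial_2^+ L = W^{J(r)}$.
Thus $V \cup L = V \cp{2} L$, as required.

It remains to treat $x_i$.
The plates of $(i, \alpha)$, followed by its clips, form a stack on $D_i^{J_i}$.
Since the plates cover $D_i$, the closure $R_i^\alpha$ of these pieces is a molecule with 2-boundaries $D_{x_i}^-$ and $D_{x_i}^+$, and it is therefore round.
Its interior consists of the pieces and of the input faces of the clips.
The latter are copies of the squares next to the cuts in $C_i^\alpha$, so the interiors of $R_i^-$ and $R_i^+$ are disjoint.
We conclude that $\cl{x_i}$ is the atom $R_i^- \Rightarrow R_i^+$, and it inherits $(\dagger)$ from the pieces in the two stacks.
\end{proof}

For a state $t$, let $E(t)$ consist of $x_i$ for each active $i$, and of the pieces of $(i, t_i)$ for the other $i$.
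When $i$ is active, we identify $x_i$ with the plate of $(i, *)$.
A \emph{stack for $t$} is an enumeration of $E(t)$ which is a stack on $B^\varnothing$.

\begin{lem} \label{lem:cell_of_state}
A state $t$ has a stack if and only if it is admissible.
In that case the following hold.
\begin{enumerate}
\item The $\cp{2}$-composite in $\F_4 U$ of whiskerings of the blocks of a stack for $t$ depends only on $t$.
We denote it by $c(t)$.
\item If $t'$ is obtained by replacing $t_i = *$ with $\alpha$, then $t'$ is admissible, and $c(t')$ is obtained from any such composite by applying $\partial_3^\alpha$ to the factor that contains $x_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the edges of a block in $E(t)$ that are rungs of another block in $E(t)$.
For a clip, these are one rung of each of the two plates that it joins.
For a plate, these are the cuts at its ends and the rungs of the other strand at each of its contacts.
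By the definition of $J_p$, an enumeration is a stack exactly when it respects the edges of $G(t)$ and puts each clip after the two plates that it joins.
Such an enumeration exists if and only if $G(t)$ is acyclic.

We show that the value of a whiskering in $B^J$ does not depend on $\lambda$ and $\rho$; we omit the superscript $J$.
Let $\lambda_0, \rho_0$ be the lowest and $\lambda_1, \rho_1$ the highest paths with the same endpoints as $\lambda, \rho$.
By interchange and unitality, $[\lambda_0, \lambda_1] \cp{0} p \cp{0} [\rho_0, \rho_1]$ is equal to
\[
[\lambda_0\delta\rho_0, \lambda\delta\rho] \cp{1} (\lambda \cp{0} p \cp{0} \rho) \cp{1} [\lambda\delta'\rho, \lambda_1\delta'\rho_1].
\]
Composing with $[\gamma, \lambda_0\delta\rho_0]$ and $[\lambda_1\delta'\rho_1, \gamma']$ expresses \eqref{eq:whiskering} without $\lambda$ and $\rho$.

The stacks for $t$ are the topological sorts of an acyclic graph in which any two blocks with a common square are joined by an edge.
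So any two stacks are connected by transpositions of consecutive blocks $p, p'$ with no common square.
By Lemma \ref{lem:separation}, we may suppose that $B = W \cp{1} W'$ with $D_p \subseteq W$ and $D_{p'} \subseteq W'$.
Let $J$ be the set of rungs of the earlier blocks, and let $a$ and $a'$ be whiskerings of $p$ in $W^J$ and of $p'$ in $W'^J$.
No rung of $p$ is an edge of $W'$, and no rung of $p'$ is an edge of $W$.
Therefore the two sides of
\[
(a \cp{1} \partial_2^- a') \cp{2} (\partial_2^+ a \cp{1} a') = (\partial_2^- a \cp{1} a') \cp{2} (a \cp{1} \partial_2^+ a')
\]
are composites of whiskerings of $p$ and $p'$ in the two orders.
Both are equal to $a \cp{1} a'$, which proves the first statement.

For the second, replace $x_i$ in a stack for $t$ with the plates and then the clips of $(i, \alpha)$.
The result is a stack for $t'$.
If $x_i$ was whiskered in $B^J$, then by Lemma \ref{lem:stacks} the new factors compose to the inclusion of $B^J \cup R_i^\alpha$, which is the boundary $\partial_3^\alpha$ of the old factor.
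\end{proof}

\begin{thm} \label{thm:realisation}
Suppose that a weave has an admissible run.
Then its complex $U$ is a 4-dimensional molecule, and the words of its decompositions are exactly the admissible runs.
Taking words induces a bijection between the composites of $U$ and the homotopy classes of admissible runs.
\end{thm}
\begin{proof}
Let $w$ be an admissible run with steps $t^1, \ldots, t^m$.
By Lemma \ref{lem:cell_of_state},
\[ c(w) \eqdef c(t^1) \cp{3} \ldots \cp{3} c(t^m) \]
is defined.
The domain of $q(c(w))$ is a molecule, obtained from $B^\varnothing \cup \bigcup_i R_i^-$ by attaching the atoms $\cl{x_i}$ along $R_i^-$, one after another.
Each step adds $x_i$, the pieces of $(i, +)$, and the input faces of the clips of $(i, +)$.
These faces are copies of private squares with one raised rung, so none of the added elements lies in $B^\varnothing$, in $R_i^-$, or in another $\cl{x_j}$.
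Hence $q(c(w))$ is an isomorphism onto $U$.
So $U$ is a molecule, and $c(w)$ is the value of a decomposition with word $w$.

Conversely, let $T$ be a decomposition and $t \in Q(T)$.
Each 3-dimensional element of $U$ is a face of exactly one element, so Lemma \ref{lem:flow} applies, with $E_U(t) = E(t)$.
Suppose that $i$ passes under $j$ at a contact $s$, and let $z$ be the copy of $s$ in which exactly the two rungs of $i$ are raised.
Then $z \in \Delta_2^+ p$ for every plate $p$ of $i$ containing $s$, and $z \in \Delta_2^- p'$ for every plate $p'$ of $j$ containing $s$.
So each edge of $G(t)$ gives an edge of $\flow{2} U$, and $t$ is admissible.
By Lemmas \ref{lem:moves} and \ref{lem:runs_of_terms}, the word $w(T)$ is an admissible run, whose homotopy class depends only on the value of $T$.

Next, we show that $c(w)$ depends only on the homotopy class of $w$.
If $t$ is an admissible 2-state, split a stack for $t$ to obtain $c(t) = a \cp{2} b$ with one 4-dimensional leaf in each factor.
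Then
\[
(a \cp{2} \partial_3^- b) \cp{3} (\partial_3^+ a \cp{2} b) = a \cp{2} b = (\partial_3^- a \cp{2} b) \cp{3} (a \cp{2} \partial_3^+ b),
\]
and by Lemma \ref{lem:cell_of_state} the four bracketed cells are the $c(t')$ for the four 1-states $t'$ that are faces of $t$.

Finally, we show that the value of a decomposition $T$ is $c(w(T))$.
Let $t^1, \ldots, t^m$ be the steps of $w(T)$.
Interchange and unitality give
\[ a \cp{k} b = (a \cp{k} \partial_j^- b) \cp{j} (\partial_j^+ a \cp{k} b) \qquad \text{for $k < j$,} \]
and let $\cp{k}$-composition with a cell of dimension $\leq j$ distribute over $\cp{j}$.
With $j = 3$, these rules bring $T$ to the form $T_1 \cp{3} \ldots \cp{3} T_m$ with the same word, where each $T_l$ has one 4-dimensional leaf and does not involve $\cp{3}$.
The submolecule determined by $T_l$ is the union of its input 3-boundary and the closure of that leaf.
By induction on $l$, it is the submolecule determined by $c(t^l)$, so the leaves of $T_l$ of dimension $\geq 3$ are the elements of $E(t^l)$, each occurring once.

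With $j = 2$ and $j = 1$, the same rules turn $T_l$ into a $\cp{2}$-composite of cells
\[ \varphi \cp{1} (\lambda \cp{0} p \cp{0} \rho) \cp{1} \psi, \]
one for each $p \in E(t^l)$, where $\varphi, \psi$ have dimension $\leq 2$ and $\lambda, \rho$ have dimension $\leq 1$.
The input 2-boundary of the first factor is $B^\varnothing$.
If the input 2-boundary of a factor is $B^J$, then $D_p^- \subseteq B^J$ and $\varphi, \psi, \lambda, \rho$ are submolecules of $B^J$.
So the factor is a whiskering of $p$ in $B^J$, and its output 2-boundary is $B^{J \cup \rg(p)}$.
By induction the blocks form a stack for $t^l$, and the value of $T_l$ is $c(t^l)$.
\end{proof}

\begin{cor} \label{cor:suspension}
In the situation of Theorem \ref{thm:realisation}, let $n \geq 4$.
The words of the decompositions of $\sus^{n-4} U$ are exactly the admissible runs, and decompositions with the same value have homotopic words.
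\end{cor}
\begin{proof}
Suspending a decomposition of $U$ gives a decomposition with the same word.
Conversely, $\flow{n-2} \sus^{n-4} U$ is isomorphic to $\flow{2} U$, so the second paragraph of the proof of Theorem \ref{thm:realisation} applies unchanged.
\end{proof}

\section{Molecules with prescribed composites} \label{sec:prescribing}

To exclude a state, we arrange some of the strands around a polygon, each passing under the next.
The plane forces further contacts on us, and we neutralise them by cutting the ribbons on both sides.

\begin{dfn}[Ring]
A \emph{ring} on $I$ is a sequence $((i_1, \Omega_1), \ldots, (i_k, \Omega_k))$, read cyclically, where $k \geq 2$, the $i_j$ are distinct elements of $I$, and $\Omega_j \subseteq \set{-, +}$.
It is \emph{closed} at a state $t$ if $t_{i_j} \in \Omega_j \cup \set{*}$ for all $j$.
It has an \emph{arc} from $i$ to $i'$ at $t$ if both occur in it and $t_{i_j} \in \Omega_j$ for each $i_j$ met strictly between them, going forwards from $i$.
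\end{dfn}

\begin{lem} \label{lem:rings}
Let $I$ be a finite non-empty linearly ordered set with a finite list of rings.
Let $I' \subseteq I$ be either empty, or such that each ring has its first member and no other in $I'$.
One can construct in polynomial time a weave on $I$ with the following properties.
\begin{enumerate}
\item If some ring is closed at $t$, then $t$ is not admissible.
\item If no ring is closed at $t$ and $t$ is not admissible, then there is a cyclic sequence of at least two distinct active strands in which each consecutive pair $(i, i')$ satisfies one of two conditions: some ring has an arc from $i$ to $i'$, or $i < i'$ and the two are both in $I'$ or both outside it.
\end{enumerate}
\end{lem}
\begin{proof}
We draw the ribbons from left to right in a large enough grid.
They occupy consecutive \emph{levels}, with the strands of $I'$ always above the others, and an idle ribbon at level $l$ alternates between the heights $4l$ and $4l+1$.
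Ribbons at levels $l$ and $l+1$ can meet in one square at height $4l+2$ and then separate, in four steps.
They \emph{touch} if they return to their levels, and \emph{cross} if they exchange them.
We make one contact at a time, and insert four idle steps before and after each.

We treat the rings in turn.
Given a ring, use crossings to bring $i_1$ to the lowest level of $I'$, or to the top level if $I'$ is empty, and to bring $i_2$ directly below it.
Let $i_1$ and $i_2$ touch, at a contact $z_1$.
For $j = 2, \ldots, k-1$, bring $i_{j+1}$ directly below $i_j$ by crossings among the strands below $i_j$, and let $i_j$ and $i_{j+1}$ cross, at a contact $z_j$.
Finally, let $i_k$ and $i_1$ touch, at a contact $z_k$.
With indices modulo $k$, the contacts $z_{j-1}$ and $z_j$ are consecutive on $i_j$.
We let $i_j$ pass under $i_{j+1}$ at $z_j$.

Call the remaining contacts \emph{incidental}.
Each involves two strands that are both in $I'$ or both outside it, and we let the smaller one pass under.
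Between any two consecutive contacts of a strand we place one cut of each sign, except that between $z_{j-1}$ and $z_j$ on $i_j$ we omit the cuts whose signs are in $\Omega_j$.
There are at least seven private squares between consecutive contacts, so there is room for the cuts.

A closed ring gives a cycle in $G(t)$.
Conversely, consider a simple cycle in $G(t)$.
A plate of an inactive strand contains at most one contact, unless the strand is some $i_j$ with $t_{i_j} \in \Omega_j$ and the plate contains exactly $z_{j-1}$ and $z_j$.
So the cycle can pass through an inactive strand only by following a ring.
If it meets at most one active strand, it follows a single ring all the way round, and this ring is closed.
Otherwise, it goes from each active strand to the next by an arc or by an incidental contact.
\end{proof}

\begin{thm} \label{thm:any_graph}
Let $I$ have at least two elements, and let $Q$ be any set of 1-states on $I$.
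There is a weave on $I$ whose set of admissible 1-states is $Q$, and which has no admissible 2-state.
Consequently, if there is a run in $Q$, then there is a 4-dimensional molecule whose composites correspond bijectively, through their words, to the runs in $Q$.
\end{thm}
\begin{proof}
For each pair $i \neq j$, take the ring $((i, \varnothing), (j, \varnothing))$, which is closed exactly when both are active.
For each 1-state $t \notin Q$, with active element $i$, take a ring consisting of $(i, \varnothing)$ and of the $(j, \set{t_j})$ with $j \neq i$.
It is closed at $t$ and at no other 1-state.
Apply Lemma \ref{lem:rings} with $I'$ empty, and then Theorem \ref{thm:realisation}.
\end{proof}

For the complexity results we also need to control homotopies.
We do this for the solution graphs of Boolean formulas, as studied in \cite{GKMP09}, in the case where each clause has only positive or only negative literals.

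\begin{dfn}[Clause system]
A \emph{clause system} is a finite set $V$ of variables with two families of non-empty subsets, the \emph{positive} and the \emph{negative clauses}.
A \emph{solution} is a subset of $V$ that meets every positive clause and contains no negative clause.
Two solutions are adjacent in the \emph{solution graph} if they differ by adding or removing one variable.
\end{dfn}

\begin{thm} \label{thm:clauses}
From a clause system that has a solution, one can construct in polynomial time a 4-dimensional molecule whose composites are in bijection with the connected components of the solution graph.
From a solution, one can construct in polynomial time a decomposition whose value is the corresponding composite.
\end{thm}
\begin{proof}
Let $I'$ be the disjoint union of the two families of clauses, let $I \eqdef I' + V + \set{z}$, and order $I$ linearly.
For a clause $K = \set{v_1 < \ldots < v_k}$, let $\alpha$ be $-$ if $K$ is positive and $+$ if it is negative, and take the two rings
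\[
((K, \varnothing), (v_1, \set{\alpha}), \ldots, (v_k, \set{\alpha})), \qquad ((K, \set{\alpha}), (z, \varnothing)).
\]
Consider the weave given by Lemma \ref{lem:rings}.
A 1-state is admissible exactly when no ring is closed.
So an enumeration of $I$ is an admissible run exactly when
\begin{itemize}
\item each positive clause comes after one of its variables and before $z$, and
\item each negative clause comes after $z$ and before one of its variables.
\end{itemize}

We claim that a 2-state $t$ is admissible if the four 1-states among its faces are.
No ring is closed at $t$: each ring has only one member with an empty set of signs, so it would also be closed at one of these faces.
If $t$ is not admissible, the second part of Lemma \ref{lem:rings} therefore applies to both $(i, i')$ and $(i', i)$, where $i < i'$ are the active strands.
In particular there is an arc from $i'$ to $i$.
This is impossible if both are clauses, as they share no ring.
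It is impossible if neither is a clause, as the arc would pass through a member $(K, \varnothing)$.
If exactly one is a clause, there must be arcs in both directions, and they lie in the only ring containing both strands, which is then closed.
This proves the claim.
It follows that any two admissible runs which differ by a transposition of consecutive elements are homotopic.

The set $A$ of variables that precede $z$ in an admissible run is a solution, and a transposition changes it by at most one variable.
Conversely, each solution $A$ has \emph{standard} runs, which list $A$, then the positive clauses, then $z$, then the negative clauses, then $V \setminus A$.
They are admissible and homotopic to each other.
Every admissible run is homotopic to a standard one, since moving clauses towards $z$ preserves admissibility.
Finally, if $A$ and $A \cup \set{v}$ are solutions, then moving $v$ from the last group to the first, one place at a time, preserves admissibility.

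So the homotopy classes of admissible runs are the components of the solution graph, and we conclude by Theorem \ref{thm:realisation}.
The molecule, terms for the boundaries of its elements, and a term for $c(w)$ are all given by explicit stacks and whiskerings of polynomial size.
\end{proof}

\section{The laws of pasting} \label{sec:laws}

We now turn to axiomatisation.
An equation for higher categories is usually given as a pair of parallel $n$-cells in a finite $n$-dimensional polygraph, whose generators serve as typed variables.
Since our result is negative, we allow more, and put no restriction on the data below dimension $n$.

\begin{dfn}[Law]
A \emph{law of dimension $n \geq 1$} is a triple $(\Sigma, u, v)$, where $\Sigma$ is a cellular extension of an arbitrary strict $(n-1)$-category by finitely many $n$-cells, the \emph{variables}, and $u, v$ are cells of $\Sigma$ with the same $(n-1)$-boundaries.
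A strict $\omega$-category $X$ \emph{satisfies} the law if $h(u) = h(v)$ for every strict functor $h\colon \Sigma \to X$.
The law is \emph{sound} if $\Mol{P}$ satisfies it for every regular directed complex $P$.
A \emph{pasting law} is a law $(\F U, u, v)$ where $u$ and $v$ are composites of a molecule $U$.
\end{dfn}

\begin{dfn}[Stricter $\omega$-category]
Following \cite[6.2]{CH24}, a strict $\omega$-category $X$ is \emph{stricter} if, for every molecule $U$, each compatible family of strict functors $(\Mol{\cl{x}} \to X)_{x \in U}$ extends to a unique strict functor $\Mol{U} \to X$.
A \emph{stricter $n$-category} is a strict $n$-category that is stricter.
Chanavat has proved that $\Mol{P}$ is stricter for every regular directed complex $P$ \cite[Section 2]{Cha25}.
\end{dfn}

\begin{lem} \label{lem:stricter}
A strict $\omega$-category is stricter if and only if it satisfies all pasting laws.
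In particular, pasting laws are sound.
\end{lem}
\begin{proof}
Let $X$ be stricter and $h\colon \F U \to X$ a strict functor.
Adjoining a top-dimensional element $x$ to a skeleton is the same as attaching $\Mol{\cl{x}}$ along its boundary \cite[Section 3]{HK24}, so $h$ restricts to a compatible family.
Let $h'\colon \Mol{U} \to X$ be its extension.
Then $h$ and $h'q$ agree on the elements of $U$, so they are equal, and $h$ identifies all composites.

Conversely, let $X$ satisfy the pasting laws, and take a compatible family on $U$.
An extension is unique, because the elements of $U$ generate $\Mol{U}$.
Suppose that it is defined on the $(n-1)$-skeleton.
Then it extends to $h\colon \F_n U \to X$, and it suffices to show that $h$ is constant on the fibres of $q$.
Two terms that $q$ sends to $f\colon V \to U$, with $\dim V = n$, are the images under $f$ of two decompositions of $V$.
Their values have the same image under $h$ by a pasting law for $V$.
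\end{proof}

\begin{thm} \label{thm:independence}
Let $n \geq 4$ and $m \geq 2$.
There is a strict $n$-category $X$ such that
\begin{enumerate}
\item $X$ fails a pasting law of dimension $n$ with $m$ variables,
\item $X$ satisfies every sound law of dimension $n$ with fewer than $m$ variables,
\item $X$ satisfies every sound law of dimension other than $n$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:any_graph} to $I = \set{1, \ldots, m}$ and to the set of steps of the two enumerations
\[ 1\,2 \ldots m \qquad \text{and} \qquad m \ldots 2\,1. \]
These are the only admissible runs, because no proper non-empty subset of $I$ is an initial segment of both.
They are not homotopic, because there is no admissible 2-state.
By Corollary \ref{cor:suspension}, we obtain an $n$-dimensional molecule $U$ with $U_n = \set{x_1, \ldots, x_m}$, whose decompositions have exactly these two words, and such that decompositions with the same value have the same word.

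Call a cell $a$ of $\F U$ \emph{relevant} if $q(a)$ is the inclusion of a submolecule of $U$.
In that case there is a context $C[-]$, depending only on $q(a)$, such that $C[T]$ is a decomposition of $U$ for every term $T$ with value $a$.
The word of $C[T]$ depends only on $a$, hence so does the word of $T$, and we denote it by $w(a)$.
If $a \cp{k} b$ is relevant and $k < n$, then $a$ and $b$ are relevant, and
\begin{equation} \label{eq:concatenation}
w(a \cp{k} b) = w(a)\,w(b).
\end{equation}
Write $a \approx b$ if $q(a) = q(b)$ and, in case these cells are relevant, $w(a) = w(b)$.
This equivalence relation is trivial on cells of dimension $< n$, related cells have equal $k$-boundaries for $k < n$, and by \eqref{eq:concatenation} it is compatible with composition.
The quotient $X \eqdef \F U/{\approx}$ is thus a strict $n$-category with the same $(n-1)$-skeleton as $\Mol{U}$.
The quotient functor separates two composites with different words, which proves the first statement.

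A functor from a strict $d$-category to $X$, with $d < n$, lands in a skeleton of $\Mol{U}$, so $X$ satisfies the sound laws of dimension $d$.
If $d > n$, two cells of $X$ with the same $(d-1)$-boundaries are equal.
This proves the third statement.

Let $(\Sigma, u, v)$ be a sound law of dimension $n$ with fewer than $m$ variables.
Every strict functor $\Sigma \to X$ lifts to some $h\colon \Sigma \to \F U$, by choosing a representative for the image of each variable.
By soundness, $qh(u) = qh(v)$.
Suppose that $h(u) \not\approx h(v)$.
Then these cells are relevant and have different words.
Inserted in the same context, they give the increasing and the decreasing run.
These runs differ in their first letters and in their last letters, so the context has no $n$-dimensional leaves.
We may therefore assume that
\[ w(h(u)) = 1\,2 \ldots m, \qquad w(h(v)) = m \ldots 2\,1. \]

Choose terms for $u$ and $v$, whose leaves are variables and cells of dimension $< n$.
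By \eqref{eq:concatenation}, each of the two words is the concatenation of the words $w(h(g))$ over the occurrences of variables $g$ in its term.
There are $m$ letters and fewer than $m$ variables, so some variable $g$ in the term for $u$ has a word of length at least 2.
This word is increasing, so $g$ does not occur in the term for $v$.

Let $i$ be a letter of $w(h(g))$, and let $P$ be the regular directed complex obtained from $U$ by adding an element $x_i'$ with the same input and output faces as $x_i$.
Let $\iota, \iota'\colon \Mol{U} \to \Mol{P}$ be induced by the inclusion of $U$ and by the inclusion that sends $x_i$ to $x_i'$ instead.
They agree below dimension $n$.
So there is a strict functor $h'\colon \Sigma \to \Mol{P}$ which sends $g$ to $\iota' qh(g)$, and which agrees with $\iota qh$ on the other variables and on the $(n-1)$-skeleton.
Then $x_i'$ is in the image of the morphism $h'(u)$, but not in the image of $h'(v) = \iota qh(v)$.
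This contradicts soundness, and proves the second statement.
\end{proof}

\begin{cor} \label{cor:no_finite_basis}
Let $\mathscr{L}$ be a set of sound laws such that every strict $\omega$-category satisfying $\mathscr{L}$ satisfies all pasting laws.
Then, for each $n \geq 4$, the set $\mathscr{L}$ contains laws of dimension $n$ with arbitrarily many variables.
\end{cor}

\begin{cor} \label{cor:first_order}
Let $n \in \mathbb{N}$.
Stricter $n$-categories are axiomatised by finitely many first-order sentences in the language of strict $n$-categories if and only if $n \leq 3$.
\end{cor}
\begin{proof}
Pasting laws of dimension $\leq 3$ are trivial by Remark \ref{rmk:low_dimension}, and a strict $n$-category satisfies all laws of dimension $> n$.
So for $n \leq 3$ every strict $n$-category is stricter, as shown in \cite{Cha25}.

Suppose that there is a finite axiomatisation for some $n \geq 4$.
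Adding the axiom that all cells have dimension $\leq 4$, we get a sentence $\Phi$ whose models are the stricter 4-categories.
By Lemma \ref{lem:stricter}, these are the strict 4-categories that satisfy the pasting laws of dimension 4.
Each such law is a first-order sentence, since $\F U$ is a finite polygraph.
By compactness, finitely many of them imply $\Phi$ in the theory of strict 4-categories.
They are sound, so this contradicts Theorem \ref{thm:independence} for large $m$.
\end{proof}

\begin{comm}
For $n = 4$ and $m = 2$, the law that fails in Theorem \ref{thm:independence} is a higher exchange of the known kind, as in Example \ref{exm:two_strands}.
In general, it reverses a sequence of $m$ cells, no part of which can be reversed separately.
Corollary \ref{cor:no_finite_basis} also excludes finitely many axiom schemes with finitely many instances in each dimension, such as associativity and interchange.
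Both corollaries concern the language of boundaries and compositions; we make no claim about languages with further operations.
\end{comm}

\section{The word problem} \label{sec:word}

We first bound the size of the terms needed to prove an equality in a polygraph, and then prove two matching lower bounds.
The weights that we use are related to the content function of \cite{Mak05}.

\begin{dfn}[Word problem]
Fix $n \in \mathbb{N}$.
An instance of the \emph{word problem in dimension $n$} consists of a finite polygraph of dimension $\leq n$ and two terms whose leaves are its generators.
Each generator of dimension $d > 0$ is listed with terms for its two boundaries in the $(d-1)$-skeleton.
The question is whether the two terms have the same value.
\end{dfn}

\begin{dfn}[Weights and reduced terms]
Fix such a polygraph, and let $L \geq 1$ bound the number of leaves in the boundary terms of its generators.
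For a cell $u$ and $0 < j \leq n$, let $\nu_j^\alpha(u)$ be the number of $j$-dimensional leaves in a term for $\partial_j^\alpha u$ in the $j$-skeleton.
This is well defined by Lemma \ref{lem:moves}.
Let $\nu_0^\alpha(u) \eqdef 1$ and
\[ \mu_j(u) \eqdef \sum_{i = j}^n L^i \nu_i^-(u). \]
A term is \emph{reduced} if, in each subterm $T \cp{k} T'$, both factors have dimension $> k$.
\end{dfn}

\begin{lem} \label{lem:weights}
If $u = v \cp{k} v'$ with $k < n$, then $\mu_j(v), \mu_j(v') \leq \mu_j(u)$ for all $j$.
A reduced term with value $u$ has fewer than $(1 + \mu_0(u))^{n+1}$ leaves.
\end{lem}
\begin{proof}
For $i > k$ we have $\nu_i^-(u) = \nu_i^-(v) + \nu_i^-(v')$, so $\mu_j(u) = \mu_j(v) + \mu_j(v')$ when $j > k$.
Let $j \leq k$.
For $i < k$ the three cells have the same $\nu_i^-$, while $\nu_k^-(u) = \nu_k^-(v)$ and $\nu_k^-(v') = \nu_k^+(v)$.
Hence $\mu_j(v) \leq \mu_j(u)$, and
\[ \mu_j(u) - \mu_j(v') \geq L^k \left( \nu_k^-(v) - \nu_k^+(v) + L \nu_{k+1}^-(v) \right). \]
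On the $(k+1)$-skeleton, $\nu_k^+ - \nu_k^-$ is additive under $\cp{0}, \ldots, \cp{k}$.
It vanishes on generators of dimension $\leq k$ and is at most $L$ on those of dimension $k+1$.
Applying this to $\partial_{k+1}^- v$ shows that the right-hand side is non-negative.

For a reduced term $T$ with value $u$, let $N_j(T)$ count the leaves of dimension $j$, and $M_j(T)$ those of dimension $> j$.
We claim that
\[ N_j(T) \leq \max\set{1, M_j(T)} \, \mu_j(u). \]
This holds for leaves.
For $T = T' \cp{k} T''$ with $k < j$, it follows by induction from the additivity of $\mu_j$.
If $k \geq j$, then $M_j(T')$ and $M_j(T'')$ are both positive and sum to $M_j(T)$, so it follows from the first statement.
Consequently $1 + M_{j-1}(T) \leq (1 + M_j(T))(1 + \mu_0(u))$, and the bound follows from $M_n(T) = 0$.
\end{proof}

\begin{prop} \label{prop:upper_bound}
For each $n$, the word problem in dimension $n$ is in \PSPACE.
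\end{prop}
\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial.
From a term with $N$ leaves and $k < n$, we compute a term in the $k$-skeleton for its $k$-boundary, with at most $NL^n$ leaves, by pushing the boundary operator to the leaves and substituting boundary terms.
So if $u$ is the value of the first input term, then $K \eqdef (1 + \mu_0(u))^{n+1}$ is bounded by a polynomial in the size of the input.

Define a reduced term $\red T$ by leaving leaves fixed and letting
\[
\red(T \cp{k} T') \eqdef
\begin{cases}
\red T & \text{if $\dim T' \leq k$,} \\
\red T' & \text{if $\dim T \leq k < \dim T'$,} \\
\red T \cp{k} \red T' & \text{otherwise.}
\end{cases}
\]
One passes from $T$ to $\red T$ by moves that shorten the term.

Suppose that two terms with value $u$ differ by a move, which replaces a subterm $A(T_1, \ldots, T_r)$ with $A'(T_1, \ldots, T_r)$, where $r \leq 4$ and $A, A'$ are the two sides of an axiom.
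What reduction deletes outside this subterm depends only on dimensions, which the move preserves.
So the two reductions are equal, or they are $C[\red A(T_1, \ldots, T_r)]$ and $C[\red A'(T_1, \ldots, T_r)]$ for a common context $C$.
In the second case, restoring the units deleted within $A$ and $A'$ connects them to
\[ C[A(\red T_1, \ldots, \red T_r)] \qquad \text{and} \qquad C[A'(\red T_1, \ldots, \red T_r)], \]
which differ by one move.
By Lemma \ref{lem:weights}, the context $C$ and each $\red T_i$ have fewer than $K$ leaves.
It now follows from Lemma \ref{lem:moves} that any two reduced terms with value $u$ are connected by moves through terms with at most $5K$ leaves.

A nondeterministic algorithm reduces both input terms and guesses such a sequence of moves, storing only the current term.
To check that an expression is a term, it compares boundaries of subterms, which is a word problem of lower dimension and polynomial size.
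To check the condition in a unitality move it inspects the leaves: by Lemma \ref{lem:weights} applied to $\mu_{k+1}$, a term has dimension $\leq k$ exactly when all its leaves do.
We conclude by Savitch's theorem that nondeterministic polynomial space is \PSPACE.
\end{proof}

Both lower bounds use the following theorem of Wrochna \cite[Theorem 3]{Wro18}.

\begin{thm} \label{thm:wrochna}
There is a finite directed graph $H$ for which the following problem is \PSPACE-complete: given two walks in $H$ of equal length, decide whether one can be turned into the other by changing one vertex at a time, so that every intermediate sequence is a walk.
\end{thm}

\begin{rmk} \label{rmk:walks}
Let $\Lambda$ be the set of vertices of $H$.
Consider the clause system $\mathscr{C}_N$ on $\set{1, \ldots, N} \times \Lambda$ with a positive clause $\set{i} \times \Lambda$ for each $i$, and a negative clause $\set{(i, a), (i+1, b)}$ whenever $(a, b)$ is not an edge.
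Its solutions are the sequences $(A_1, \ldots, A_N)$ of non-empty subsets of $\Lambda$ such that every element of $\prod_i A_i$ is a walk.
In particular, a walk is a solution made of singletons.

Two walks are connected in the sense of Theorem \ref{thm:wrochna} if and only if they are connected in the solution graph.
Indeed, we can change a vertex by adding the new one and then removing the old one.
Conversely, the walks in $\prod_i A_i$ are connected to each other, and the products of two adjacent solutions have a walk in common.
\end{rmk}

\begin{thm} \label{thm:pspace_molecules}
Given the polygraph $\F U$ of a 4-dimensional molecule $U$ and two decompositions of $U$, it is \PSPACE-complete to decide whether they have the same value.
\end{thm}
\begin{proof}
The upper bound is Proposition \ref{prop:upper_bound}.
For the lower bound, apply Theorem \ref{thm:clauses} to $\mathscr{C}_N$ and to two walks with $N$ vertices, and use Remark \ref{rmk:walks}.
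\end{proof}

Molecules of dimension 3 have unique composites, but general 3-dimensional polygraphs include Petri nets.
The next proof uses the description of the computations of a net as a commutative monoidal category \cite{MM90}, in which firing sequences are identified by exchanging concurrent transitions \cite{BD87}.

\begin{thm} \label{thm:pspace_polygraphs}
There is a finite 3-dimensional polygraph whose word problem is \PSPACE-complete.
Hence the word problem in dimension $n$ is \PSPACE-complete for every $n \geq 3$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:upper_bound}, we only need a lower bound.
Our polygraph has one 0-cell and no generators of dimension 1.
By the Eckmann--Hilton argument, $\cp{0}$ and $\cp{1}$ are a single commutative operation, which we write as $+$, and the 2-skeleton is the free commutative monoid on the generators of dimension 2.
These generators are $r_p$, $g_p$, $f_{p,a}^-$, $f_{p,a}^+$ for $p \in \mathbb{Z}/3$ and $a \in \Lambda$, and $e_{p,a,b}$ for each pair $(a, b)$ that is not an edge of $H$.
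Letting $e_{p,a,b} \eqdef 0$ when $(a, b)$ is an edge, put
\[
Y_{p,a}^- \eqdef f_{p,a}^- + \sum_b (e_{p,b,a} + e_{p+1,a,b}), \qquad
Y_{p,a}^+ \eqdef f_{p,a}^+ + g_p, \qquad
Z_p \eqdef g_p + \sum_{a,b} e_{p,a,b}.
\]
The generators of dimension 3 are
\[
y_{p,a}\colon Y_{p,a}^- \to Y_{p,a}^+, \qquad
z_p\colon r_p + Z_p + \sum_a Y_{p+1,a}^+ \to r_{p+1} + Z_p + \sum_a Y_{p+1,a}^-.
\]
A generator $y$ can \emph{fire} at a cell of the form $M + \partial_2^- y$ in the 2-skeleton, turning it into $M + \partial_2^+ y$.
A firing sequence determines the $\cp{2}$-composite of the cells $M + y$.
By interchange, two consecutive firings $y, y'$ can be transposed without changing this composite if they are \emph{concurrent}, that is, if they start from a cell of the form $M + \partial_2^- y + \partial_2^- y'$.

We start all firing sequences from $r_1 + \sum_a (Y_{0,a}^- + Y_{1,a}^- + Y_{2,a}^+)$.
Every cell reached has the form $r_p + \sum_{p', a} Y_{p',a}^{\alpha(p', a)}$.
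We describe it by $p$ and by the three sets $S_{p'} \eqdef \set{a \mid \alpha(p', a) = +}$.
The generator $y_{p',a}$ can fire exactly when $a \notin S_{p'}$, and it adds $a$ to $S_{p'}$.
The only other generator that may fire is $z_p$, and it can do so exactly when
\[ S_{p+1} = \Lambda, \qquad S_p \neq \varnothing, \qquad \text{$S_{p-1} \times S_p$ consists of edges of $H$.} \]
It empties $S_{p+1}$ and replaces $p$ with $p+1$.

Let $(A_1, \ldots, A_N)$ be a solution of $\mathscr{C}_N$, and put $A_0 \eqdef \varnothing$.
Reading subscripts of generators modulo 3, we form a \emph{standard sequence} by inserting into $z_1 \ldots z_N$ one occurrence of $y_{i,a}$ for each $0 \leq i \leq N$ and $a \in \Lambda$.
It goes in the gap just before $z_i$ if $a \in A_i$, and otherwise in the gap just after $z_{\min\set{i+1, N}}$.
This is a firing sequence: when $z_i$ fires, we have $S_{i+1} = \Lambda$, $S_i = A_i$, and $S_{i-1} = A_{i-1}$.
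Consecutive firings of generators $y_{p,a}$ are always concurrent, so the composite depends only on the solution.
We claim that two solutions have the same composite if and only if they are connected.
By Remark \ref{rmk:walks}, this proves the theorem.

Suppose that adding $a$ to $A_i$ gives another solution.
We pass between the standard sequences by moving $y_{i,a}$ backwards across $z_{i+1}$, if $i < N$, and then across $z_i$.
Let $z$ be either of these, and let $M + Y_{i,a}^-$ be the cell at which it fires.
Since both sequences of sets are solutions, $z$ can also fire at $M + Y_{i,a}^+$.
The sums $Y_{i,a}^-$ and $Y_{i,a}^+$ have no generator in common, so $z$ can fire at $M$.
Thus $z$ and $y_{i,a}$ are concurrent, and the composite is unchanged.

Conversely, by induction on a term $T$, every run in $Q(T)$ is a firing sequence from the input to the output 2-boundary of its value.
Indeed, firing sequences can be concatenated, and a shuffle of two firing sequences fires from the sum of their starting cells.
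By Lemmas \ref{lem:moves} and \ref{lem:runs_of_terms}, two standard sequences with the same composite are therefore connected, through firing sequences, by transpositions of consecutive firings.
Each of these sequences contains $z_1, \ldots, z_N$ in this order.
Let $A_i$ be the set $S_i$ at the moment when $z_i$ fires.
It is non-empty, and it is still contained in $S_i$ when $z_{i+1}$ fires, so $(A_1, \ldots, A_N)$ is a solution.
A transposition changes at most one of the $A_i$, by at most one element.
So the two solutions are connected.
\end{proof}

\end{document}
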